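\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Wedge extension of CR functions across sets of finite
two-codimensional measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem{corol}{Corollary}
\newenvironment{demo}{\par\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\HH{{\cal H}}
\def\E{{\cal E}}
\def\W{{\cal W}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\dist{\mathop{\rm dist}}
\def\para#1{\par\medskip\noindent{\it #1 - }}

\begin{document}
\maketitle
\begin{center}{\bf Abstract.}\end{center}
Let $M\subset\C^n$ be a generic submanifold of any codimension whose Levi
cone has nonempty interior, and let $K\subset M$ be a closed set of
\emph{finite} two-codimensional Hausdorff measure. We prove that CR
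functions on $M\setminus K$ extend to a fixed wedge minus a complex
hypersurface. The hypersurface is empty if, for instance, $K$ has
topological codimension at least three. We also remove all closed sets of
non-isotropic Hausdorff dimension less than $2n-2$. This exponent is sharp.

\section{Introduction}

\para{1.1 Generic submanifolds and the Levi form}
Let $M$ be a generic $C^4$ submanifold of an open subset of $\C^n$, of
codimension $d$, $1\le d\le n-1$. Put $m=n-d$ and $D=2n-d=\dim M$, and write
$H_p=T_pM\cap iT_pM$. Near a point $p_0\in M$ there are holomorphic
coordinates $(z=x+iy,w)\in\C^d\times\C^m$, centered at $p_0$, in which
$$M=\{y=h(x,w)\},\qquad dh(0)=0,\qquad h(0,w)=q(w)+O(|w|^3).$$
The $\R^d$-valued Hermitian form $q(w)=q(w,\bar w)$ is the {\it Levi form}.
Our hypothesis throughout is
\begin{center}
(L)\quad the convex hull of the image of $q$ has nonempty interior.
\end{center}
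For $a\in\C^n$ and $y\in\R^d$ we abbreviate $a+(iy,0)$ to $a+iy$. A
{\it wedge} at $p_0$ is a set $\W=\omega+iC$, with $\omega$ a neighborhood
of $p_0$ in $M$ and $C\subset\R^d$ a truncated open cone. CR functions are
assumed continuous.

\para{1.2 Sets of finite measure}
Let $K\subset M$ be closed, with $\mu=\HH^{D-2}|_K$ locally finite. Up to a
null set, $K$ is the union of a purely unrectifiable set $K_u$ and of a set
which lies in countably many $C^1$ submanifolds of codimension two
\cite{F}. The latter has a tangent plane $T_pK$ almost everywhere. It splits
into the set $K_t$ of {\it transversal} points, where $T_pK+H_p=T_pM$, and
the remaining set $K_c$ of {\it characteristic} points. A transversal point
is {\it of complex type} if $T_pK\cap H_p$ is a complex hyperplane of $H_p$.
This happens along the intersection of $M$ with a transversal complex
hypersurface.

\para{1.3 The non-isotropic distance}
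The formula $\varrho(p,p')=|p'-p|+\dist(p'-p,H_p)^{1/2}$ defines the usual
quasi-distance on $M$. Its balls $B(p,\rho)$ have volume comparable to
$\rho^{2n}$. We denote its Hausdorff measures by $\HH^s_\varrho$. Euclidean
balls are denoted by $\B$.

\para{1.4 Wedge removable sets}
A closed set $K$ is {\it $\W$-removable} if all CR functions on
$M\setminus K$ extend holomorphically to $\W$. The subject goes back to
J\"oricke \cite{J} and is surveyed in \cite{MP3}. Sets with
$\HH^{D-2}(K)=0$ were removed by Chirka and Stout \cite{CS} in
hypersurfaces, and by Dinh and Sarkis \cite{DS} in any codimension under
(L). Merker and Porten \cite{MP2} then replaced (L) by the global minimality
of $M$ and $M\setminus K$, with $M$ of class $C^{2,\alpha}$. They had
earlier treated proper closed subsets of smooth submanifolds of codimension
two \cite{MP1}.

For arbitrary sets of positive measure, the closest results that we know
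concern strictly convex hypersurfaces. There Lawrence, and Dinh and Lawrence,
proved that the appropriate hull of a compact set of finite measure is an
analytic variety (see \cite{DL}). Their argument slices by complex planes
and uses polynomial hulls of sets of finite length. We treat sets of finite
measure in every codimension.

\medskip\noindent{\bf Main theorem.}
{\it Assume {\rm(L)}. There is a wedge $\W=\omega+iC$ at $p_0$ with the
following property. For every closed set $K\subset M$ of locally finite
$\HH^{D-2}$ measure there is a closed complex hypersurface $Z$ of $\W$,
possibly empty, with $\bar Z\cap\omega\subset K$, such that every CR function
on $M\setminus K$ extends holomorphically to $\W\setminus Z$. Moreover $K$ is
$\W$-removable in each of the following cases:

{\rm(a)} the points of complex type form an $\HH^{D-2}$-null subset of $K$;

{\rm(b)} the topological dimension of $K$ is less than $D-2$.}

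\medskip\noindent
The theorem of \cite{DS} is the case $\HH^{D-2}(K)=0$ of (a). The function
$1/w_1$ shows that $Z$ is needed. Finite measure cannot be replaced by
$\sigma$-finite measure, since the poles of $\sum_j2^{-j}/(w_1-1/j)$ lie in
no hypersurface of any wedge at $p_0$. From (a) and (b) we get at once:

\begin{corol}
Under {\rm(L)}, the following closed sets are $\W$-removable: purely
unrectifiable sets of locally finite $\HH^{D-2}$ measure; Lipschitz
submanifolds of codimension two in $M$ which are generic almost everywhere;
nowhere dense closed subsets of any Lipschitz submanifold of codimension two.
\end{corol}

The proof also removes many sets of Euclidean dimension greater than $D-2$.

\medskip\noindent{\bf Theorem 2.}
{\it Assume {\rm(L)} and let $0<s<2n-2$. There is a wedge $\W$ at $p_0$ such
that every closed set $K\subset M$ with $\HH^s_\varrho(K)=0$ is
$\W$-removable.}

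\medskip\noindent
The set $M\cap\{w_1=0\}$ has non-isotropic dimension $2n-2$, so this exponent
cannot be raised. For the sphere of $\C^2$, Theorem 2 is known, even with
$s=2$, by theorems of Davie and \O ksendal \cite{DO} and of Stout \cite{St}.
We do not settle the endpoint $s=2n-2$ in general, nor whether minimality can
replace (L).

As in \cite{DS}, we work with the attached discs centered at a given point.
Those whose boundary avoids $K$ no longer form a connected family: they are
separated by walls. We show that only the walls coming from $K_c$ can
obstruct the extension (Sections 5 and 6). The set $K_c$ scales like a set of
non-isotropic dimension $2n-3$, and such sets are dealt with in Sections 3
and 4.

\section{Bishop's equation and lifted discs}

We identify $M$ with an open subset of $\R^D$ by means of $(x,w)$, and
$|\cdot|$ denotes Lebesgue measure. In both theorems $\HH^{D-1}(K)=0$.
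Using (L), fix $e_1,\dots,e_d\in\C^m$ such that the $q(e_j)$ form a basis of
$\R^d$, and put $v=\sum q(e_j)$.

\para{2.1 Charts and discs}
For $p\in M$ and $\rho>0$ consider the affine chart
$$\Phi_{p,\rho}(z,w)=p+\rho^2\big((1+ih_x(p))z,0\big)+\rho\,w^H,$$
where $w^H\in H_p$ is the vector with second component $w$. In this chart $M$
is the graph of a function, still called $h$, with $h(0)=0$ and $dh(0)=0$. It
tends to $q$ in $C^4_{\rm loc}$ as $(p,\rho)\to(p_0,0)$. All pairs $(p,\rho)$
are taken close to $(p_0,0)$.

Let $\Delta$ be the unit disc and $T$ the Hilbert transform. The discs
$A=(z,w):\bar\Delta\to\C^n$ attached to $M$ are given by Bishop's equation
$x=x_0-Th(x,w)$ on the circle \cite{B}. We call $A(0)$ the center, and write
$\gamma(\theta)\in\R^D$ for the point $A(e^{i\theta})$. Since $q$ does not
depend on $x$, the equation is a contraction in our charts, both in
$C^{2,1/2}$ and in $L^2$. For $w$ in a bounded set of polynomials of fixed
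degree, the solution is a $C^1$ function of $(x_0,w)$ with values in
$C^{2,1/2}$, close to the solution for the quadric. One may prescribe $x(1)$
instead of $x_0$.

\para{2.2 Envelopes}
By the theorem of Boggess and Polking (see \cite{B}), CR functions on
$M\setminus K$ extend, near $p_0$, to a domain
$$\Omega=\{a+iy:\ a\in M\setminus K,\ y\in\Gamma_0,\ |y|<\chi_0(a)\}.$$
Here $\Gamma_0$ is a fixed convex open cone around $v$ and $\chi_0>0$ is
continuous. Following \cite{MP2}, we push $M\setminus K$ into $\Omega$. Take a
smooth $\chi\ge0$ with zero set $K$ and $\chi|v|<\chi_0$ off $K$, and replace
$h$ by $h+\epsilon\chi v$. This changes neither $K$ nor the tangent spaces of
$M$ along $K$, and our wedges will be uniform for small $\epsilon$. So
{\it we assume that $\Omega$ is a neighborhood of $M\setminus K$}. The
deformation is undone in Lemma \ref{end}.

Let $X$ be the envelope of holomorphy of $\Omega$, a Stein Riemann domain,
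and let $\sigma:\Omega\to X$ be the canonical section.

\begin{lemme}\label{hat}
There is a Stein Riemann domain $\hat X\supset X$ such that
$\hat Z=\hat X\setminus X$ is empty or a hypersurface, and such that every
section of $X$ defined in an open set $U$ minus a hypersurface extends to a
section $U\to\hat X$.
\end{lemme}
\begin{demo}
The germs of sections of $X$ defined off a hypersurface form a Riemann domain
$X'\supset X$. The set $X'\setminus X$ is locally contained in a
hypersurface. As $X$ is Stein, it is empty or a hypersurface. Dloussky's
theorem \cite{Dl,JP} says that the envelope of a Riemann domain minus a
hypersurface is the envelope of that domain minus a (possibly empty)
hypersurface. So we can take for $\hat X$ the envelope of $X'$.
\end{demo}

We put $Y=X$ in Theorem 2 and in case (a), and $Y=\hat X$ otherwise. We embed
Stein domains properly in some $\C^N$. By uniqueness, a holomorphic extension
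of a lift is then again a lift. We use the {\it continuity principle} in the
following form. Given a continuous family of discs and a continuous lift of
their boundaries, the parameters for which the lift extends to the disc form
an open and closed set. Indeed, on a lifted disc the distance to the boundary
of $Y$ attains its minimum on the circle.

A disc attached to $M\setminus K$ {\it lifts} if $\sigma\circ A$ extends from
the circle to a lift $\tilde A:\bar\Delta\to Y$. Its {\it value} is then
$\tilde A(0)$. Otherwise its value is $\infty$.

\para{2.3 Covered pairs}
For $a\in M\setminus K$, let $\sigma(a,t)$ be the end point of the lift of
the ray $[a,a+itv]$ which starts at $\sigma(a)$, if this lift exists. Let
$\kappa>0$ be a small constant, depending only on $q$ and the $e_j$. Put
$$Q(p,\rho)=\Phi_{p,\rho}(\bar\B(0,\kappa))+i\rho^2v,\qquad
U(p,\rho)=M\cap\Phi_{p,\rho}(\bar\B(0,\kappa)).$$

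\begin{defin}\rm
The pair $(p,\rho)$ is {\it covered} if $Y$ has a section over $Q(p,\rho)$
which takes the value $\sigma(a,\rho^2)$ at $a+i\rho^2v$ for more than nine
tenths of the points $a\in U(p,\rho)$. We let $\E(\rho)$ be the union of $K$
and of the set of $p$ such that $(p,\rho')$ is not covered for some
$\rho'\le\rho$.
\end{defin}

Being covered is an open condition. It holds for small $\rho$, with the
section $\sigma$, locally uniformly in $p\notin K$. So $\E(\rho)$ is closed.

If two covered pairs have $|\rho'/\rho-1|+\varrho(p,p')/\rho$ small enough,
their sections agree with the lift of a common ray. They therefore agree on
the convex set $Q(p,\rho)\cap Q(p',\rho')$. This has two consequences.
\begin{itemize}
\item[(C1)] Let $Q'(p,\rho)$ be $Q(p,\rho)$ shrunk about its center by a
small fixed ratio. The sections over the $Q'(p,\rho)$, for all covered pairs,
glue together.
\item[(C2)] If $p\notin\E(\rho)$, then $\sigma(p,\rho^2)$ exists and is the
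value of this section at $p+i\rho^2v$.
\end{itemize}

\begin{lemme}\label{end}
Suppose that all pairs in a neighborhood of $(p_0,0)$, independent of $K$ and
$\epsilon$, are covered. Then $Y$ has a section $S$ over a wedge
$\W=\omega+iC$ of the undeformed manifold, independent of $K$, with
$S=\sigma$ near $\omega\setminus K$.
\end{lemme}
\begin{demo}
By (C1) we have a section over
$\W_\epsilon=\{a+i\epsilon\chi(a)v+iy: a\in\omega,\ y\in C\}$, for a fixed
ball $\omega$ and a fixed convex truncated cone $C\subset\Gamma_0$ around
$v$. By (C2) it equals $\sigma$ on the part of each ray which lies in
$\Omega$. So the sections for different small $\epsilon$ agree, and we let
$\epsilon\to0$.
\end{demo}

CR functions on $M\setminus K$ then extend to $S^{-1}(X)$. This is $\W$ if
$Y=X$, and $\W\setminus Z$ with $Z=S^{-1}(\hat Z)$ if $Y=\hat X$.

\para{2.4 Random isotopies}
\begin{lemme}\label{count}
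Let $\gamma(\lambda,\theta)$ be a random map from $[0,1]\times I$ to $\R^D$.
Assume that $|\partial_\lambda\gamma|\lesssim r$, that
$|\partial_\theta\gamma|\le g(\theta)$ for a fixed $g$ with
$\int_I g\lesssim r$, and that each point $\gamma(\lambda,\theta)$ has
density $\lesssim r^{-D}$. Then the image meets a set $E$ with probability
$\lesssim r^{2-D}\HH^{D-2}(E)$. For fixed $\lambda$, the probability is
$\lesssim r^{1-D}\HH^{D-1}_\infty(E)$, where $\HH_\infty$ is the Hausdorff
content.
\end{lemme}
\begin{demo}
For $s\le r$ there is a fixed set of $O((r/s)^2)$ parameters whose image is
$s$-dense in the whole image. Hence a ball of radius $s$ is met with
probability $\lesssim(r/s)^2(s/r)^D$. Sum over a covering of $E$. For a curve,
$O(r/s)$ parameters suffice.
\end{demo}

Consider a continuous family of attached discs with a common center,
parametrized by a ball with its normalized measure. We call it {\it decided}
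if more than half of its discs have the same value. This is then the value of
the family. Join two independent random parameters by a segment. If the
corresponding boundaries avoid $K$ with probability greater than $\tau$, then
by Fubini's theorem some value has probability greater than $\tau$.

Applying the continuity principle to a compact set of more than half of the
parameters gives the following.
\begin{itemize}
\item[(D)] Under continuous deformation of the family, being decided is an
open condition. Along a connected set of decided families, the value is
either always $\infty$ or a continuous lift of the center.
\end{itemize}

\section{The quadric case}

Let $G=\{y=q(w)\}$. The first lemma refines the submersion property of
\cite{DS}.

\begin{lemme}\label{rich}
Let $w^0$ be a polynomial which contains, for $j=1,\dots,d$, a nonzero
multiple of $e_j\zeta^{k_j}$, with $k_j\ge3$, and no other monomial of degree
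within $2$ of $k_j$. Let $w$ vary among the polynomials of degree at most
$\deg w^0+2$. For the discs attached to $G$, the map
$$(x_0,w)\mapsto\Big(A(0),\ \gamma(\theta),\
\frac{\gamma(\theta')-\gamma(\theta)}{\theta'-\theta}\Big)$$
is a submersion at $w=w^0$ whenever $|\theta'-\theta|\le\pi$. For
$\theta'=\theta$ the quotient means $\gamma'(\theta)$.
\end{lemme}
\begin{demo}
The differentials of $x_0$ and of the $w$-components are independent. So it
suffices to treat the other components, using variations $\dot w$ divisible
by $\zeta\Pi$, where $\Pi=(\zeta-e^{i\theta})(\zeta-e^{i\theta'})$.

Put $\dot y=2\Re q(\dot w,\overline{w^0})$. The variations of $\Im z(0)$,
$x(\theta)$ and $x(\theta')$ (or $x'(\theta)$) are the integrals of $\dot y$
against three independent real kernels: a constant and two cotangents (or a
cotangent and its derivative). A nontrivial relation between them therefore
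reads $\int\langle P/\Pi,\dot y\rangle=0$, where
$P=P_0+P_1\zeta+P_2\zeta^2\ne0$ has coefficients in $\C^d$. Take
$\dot w=\lambda\Pi\zeta^{k_j-l}e_j$ with $\lambda\in\C$ and $l=0,1,2$. We get
$\langle P_l,q(e_j)\rangle=0$ for all $j$ and $l$, so $P=0$.
\end{demo}

The quadric $G$ is a group, acting on $\C^n$ by
$$(z_0,w_0)\cdot(z,w)=(z_0+z+2iq(w,\bar w_0),\,w_0+w).$$
Lebesgue measure on $G$ is invariant on both sides.

\begin{prop}\label{quad}
There are $\kappa_0,L>0$ such that for all $\alpha>1$ and $c>0$ there is
$\eps>0$ with the following property, for all small $\delta$. Let $\sigma'$
be a section of a Stein Riemann domain over an open set $\Omega'$. Suppose
that
$$g\cdot\{|z|<c\delta^2,\ |w|<c\delta\}\subset\Omega'$$
for all $g\in B(0,L)\subset G$ outside a set $\E$ with
$|\E|\le\eps\delta^{2\alpha}$. Then there is a section over
$\B(iv,\kappa_0)$ which continues $\sigma'$ along $[g,g+iv]$ for all
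$g\in G\cap\B(0,\kappa_0)$ outside a set of measure at most $c$.
\end{prop}

We use two known theorems.

{\it Extension in $\C^2$} (Stout, Lupacciolu, S\l odkowski; see
\cite{St,MP3}). If $K'$ is a compact subset of the unit sphere of $\C^2$,
continuous CR functions on its complement extend holomorphically to the ball
minus the polynomial hull of $K'$.

{\it Cross theorem.} Let $D_1,D_2\subset\C$ be Jordan domains and
$A_j\subset\partial D_j$ nonempty open sets. Let $\omega_j$ be the harmonic
measure of $\partial D_j\setminus A_j$. A continuous separately holomorphic
function on $((D_1\cup A_1)\times A_2)\cup(A_1\times(D_2\cup A_2))$ extends
continuously to $\{\omega_1+\omega_2<1\}$, holomorphically in the interior
(Gonchar; see \cite{PN}). The same holds for unions of real intervals
$A_j\subset D_j$, with $\omega_j$ the relative extremal function, and with
additional holomorphic variables (Siciak; see \cite{JP2}).

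\medskip
\begin{demo}
By a dilation, we may assume the hypothesis on the unit ball and prove the
conclusion with $Rv$ in place of $v$, for some small fixed $R$. An event
depending on $(g,R)$ is called {\it rare} if, for
$\delta^2\lesssim R\le R_1$, it occurs for a set of $g$ near $0$ of measure
$\lesssim\eps R^\alpha$. We shrink $R_1$ and the neighborhood of $0$ finitely
many times, independently of $\alpha,c,\eps,\delta$.

For $V=(u,b)\in\R^d\times\C^m$ and $\tau\in\C$ put
$\exp\tau V=(\tau u+i\tau^2q(b),\tau b)$. We call $V$ {\it free} if, outside
a rare event, $\sigma'(g\exp\tau V)$ is defined on $[-R,R]$ and extends to a
lift on the rectangle $[-R,R]+i[0,R]$. The estimates below are uniform for
bounded $V$.

\smallskip
{\it Step 1: the vectors $(q(b),0)$ and $(q(b),b)$ are free.}
We may assume $R\ge\delta^2$. The map $\iota(z,w)=(zq(b),wb)$ sends
$\mathbb H=\{\Im z=|w|^2\}\subset\C^2$ homomorphically to $G$. Our rectangle
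is the image under $g\iota$ of the points
$(\tau+i\lambda\tau^2,\lambda\tau)$, with $\lambda=0$ or $1$. At these points
$\Im z-|w|^2\ge\frac12\Im\tau$. Let $J\subset\mathbb H$ be the curve obtained
for real $\tau$.

For $k=(z_k,w_k)\in\mathbb H$ put $P_k=-i(z-\bar z_k)-2w\bar w_k$. Then
$\Re P_k\ge\Im z-|w|^2$, and $|P_k|\asymp\varrho(\cdot,k)^2$ on $\mathbb H$.
We use a barrier in the manner of \cite{DO}:
$$F=\frac{P_0}{20R+P_0}+\frac C{\delta^2}
\int_{|z_k|\le40R,\ g\iota(k)\in\E}\frac{dk}{\delta^2+P_k}.$$
Both terms have nonnegative real part. Let $K'$ consist of $\infty$ and of the
$k\in\mathbb H$ with $|z_k|\ge20R$ or $g\iota(k)\notin\Omega'$. If
$|z_k|<20R$ and $g\iota(k)\notin\Omega'$, a ball about $k$ of radius
comparable to $\delta$ is mapped into $\E$. So for $C$ large,
$\Re F\ge1/2$ on $K'$. After a Cayley transform $F$ belongs to the ball
algebra, so $\Re F\ge1/2$ on the hull of $K'$.

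Hence the rectangle lifts unless $\Re F\ge1/2$ somewhere on it. On the
rectangle the first term is less than $1/4$, and
$|P_k|\gtrsim\varrho(k,J)^2$. Failure therefore implies
$$\delta^{-2}\int_{|z_k|\le40R}
\frac{1_\E(g\iota(k))}{\delta^2+\varrho(k,J)^2}\,dk\gtrsim1.$$
The set $\{\varrho(k,J)\le s\}$ has volume $\lesssim Rs^2$ for
$s\lesssim\sqrt R$. Integrating in $g$, the failure set has measure
$\lesssim|\E|(R/\delta^2)\log(2R/\delta^2)\lesssim\eps R^\alpha$.

\smallskip
{\it Step 2: two commuting vectors.}
Let $V_1,V_2$ be free, with second components which are real multiples of one
vector. Then $g\exp(\tau_1V_1+\tau_2V_2)$ extends holomorphically from
$\tau\in\R^2$ to $\tau\in\C^2$. We consider lifts of this map. Put
$$\Pi_R=\{|\Re\tau_j|\le4R,\ R/8\le\Im\tau_j\le2R\},$$
and fix a segment $I\subset[-R,R]^2$ through $0$. We claim that, outside a
rare event, all rays $s+i[0,R](1,1)$ with $s\in I$ lift, and a single lift on
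$\Pi_R$ agrees with them at their end points.

Let $A_1\subset(-\Lambda R,\Lambda R)$ be the open set of $s$ for which the
rectangle of size $\Lambda R$ in the direction $V_2$ at $g\exp sV_1$ lifts.
Define $A_2$ symmetrically. Call $(g,R)$ {\it regular} if both complements
have length at most $\eta R$. By Markov's inequality, irregularity is rare.
Choose the absolute constants $\Lambda$ large and $\eta$ small. For a regular
pair, $\{\omega_1+\omega_2<1\}$ contains $\Pi_R$. By the Hardy--Littlewood
maximal theorem it also contains the rays of height $2R$ from all
$s\in[-4R,4R]^2$ outside a set of area $R^2/100$. The cross theorem gives a
lift on $\Pi_R$ which agrees with the lifts of all these rays.

Now let $R_j=2^{-j}R$, stopping when $R_j$ is a small multiple of
$c\delta^2$. Choose an $R_j$-net in $I$ for each $j$, containing $0$. We
require regularity at scale $R_j$ at all points of the $j$-th net, and we
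require that the last net be mapped outside $\E$. This fails on a set of
measure
$$\lesssim\sum_j(R/R_j)\,\eps R_j^\alpha\lesssim\eps R^\alpha .$$
When it holds, the lifts on neighboring translates of $\Pi_{R_j}$ and
$\Pi_{R_{j+1}}$ agree, because they share a ray. At the last scale they equal
$\sigma'$. This proves the claim.

Taking $I$ diagonal shows that $V_1+V_2$ is free. By Step 1, every $(u,b)$
near $(v/2,0)$ is free, since it equals
$(q(b),b)+\sum(q(\lambda_je_j),0)$ for suitable $\lambda_j>0$. For any small
$V$, apply the claim to $V_{1,2}=\frac12((v,0)\pm V)$ with $I$ antidiagonal.
Fix $R=R_1$ from now on. We obtain:
\begin{itemize}
\item[$(*)$] Outside a set of $g$ of measure $O(\eps)$, the vertical rays of
height $Rv$ from the points $g\exp\tau V$, $\tau\in[-R,R]$, all lift. The
resulting lift of $g\exp\tau V+iRv$ extends to the complex disc
$|\tau|\le R/2$.
\end{itemize}

{\it Step 3: all directions.}
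Let $\tilde q$ be the holomorphic quadratic form equal to $q$ on $\R^m$. The
automorphism $\Psi(z,w)=(z+i\tilde q(w),w)$ maps $\R^n$ into $G$, and maps
real lines to curves $g\exp\tau V$. Fix a real $\xi$ near $0$ and
$J\subset\{1,\dots,n\}$. We show by induction on $|J|$ that, outside a set of
$g$ of measure $O(\eps)$, the ray from $g\Psi(\xi)$ lifts and the lift of
$g\Psi$ extends from $\xi+iRv$ to a polydisc of fixed radius $r_J$ in the
variables of $J$. For $|J|=1$ this is $(*)$.

Suppose $1,2\in J$. Let $\partial_j$ be the coordinate vectors and $r$ the
radius already obtained, decreased if necessary. Let $A_1$ be the set of
$s\in(-r,r)$ such that the assertion for $J\setminus\{1\}$ holds at
$\xi+s\partial_1$, and all rays from $\xi+s\partial_1+[-r,r]\partial_2$ lift.
Define $A_2$ symmetrically. Outside a set of $g$ of measure $O(\eps)$, both
sets contain $0$ and almost fill $(-r,r)$. For $s_1\in A_1$ and $s_2\in A_2$,
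the two lifts agree with the lift of the ray from
$\xi+s_1\partial_1+s_2\partial_2$. So they agree on the intersection of their
polydiscs. The cross theorem now gives the assertion for $J$.

Thus, for most $g_0$ very close to $0$, the lift of the ray from $g_0$ extends
to a fixed ball about $iRv$. By $(*)$ and Fubini's theorem we can choose $g_0$
so that, in addition, all nearby $g$ outside a set of measure $O(\eps)$ are
joined to $g_0$ by a curve $g_0\exp\tau V$ all of whose rays lift. The
section then agrees with the ray from $g$.
\end{demo}

\section{The case of small non-isotropic dimension}

We take $\kappa\le\kappa_0/4$.

\begin{lemme}\label{improve}
Let $\alpha>1$. There are $L,\eps>0$ such that, for each small $\delta$ and
all $(p,\rho)$ close enough to $(p_0,0)$, the inequality
$$|\E(\delta\rho)\cap B(p,L\rho)|\le\eps\delta^{2\alpha}\rho^{2n}$$
implies that $(p,\rho)$ is covered.
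\end{lemme}
\begin{demo}
Work in the chart $\Phi_{p,\rho}$, and match $a\in M$ with the point $g\in G$
which has the same $(x,w)$. For fixed $\delta$, the ray from $a$ is
$o(\delta^2)$-close to the vertical ray from $g$ as $(p,\rho)\to(p_0,0)$. Let
$Y'$ be the set of points of $Y$ whose distance to the boundary exceeds
$c\delta^2$, for a small fixed $c$. It is pseudoconvex, hence Stein.

By (C1), the pairs $(a,\delta\rho)$ with $a\notin\E(\delta\rho)$ give a
section of $Y'$. After translation by $-i\delta^2v$, it satisfies the
hypothesis of Proposition \ref{quad}. We get a section over a ball containing
$Q(p,\rho)$. For most $g$ it is reached from the first section by a lift to
$Y'$ of $[g+i\delta^2v,g+iv]$. By (C2) and the definition of $Y'$, the ray
from the corresponding $a$ lifts to $Y$ and ends on the same section.
\end{demo}

\begin{prop}\label{sub}
Let $0<s<2n-2$. Suppose that for each $\eps'>0$ there is $\rho_1>0$ such that,
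in a fixed neighborhood of $p_0$, almost all of $\E(\rho_1)$ is covered by
balls $B_i=B(p_i,r_i)$ with $\sum r_i^s<\eps'$. Then all pairs in a
neighborhood of $(p_0,0)$, independent of $K$, are covered.
\end{prop}
\begin{demo}
Choose $\alpha$ with $2<2\alpha<2n-s$, then $L'\gg L$, then $\delta$ small.
Consider the pairs with $|p|+L'\rho<\rho_0$, where $\rho_0$ is so small that
Lemma \ref{improve} applies. Call $(p,\rho)$ {\it light} if the balls $B_i$
meeting $B(p,L'\rho)$ satisfy $\sum r_i^s\le(\delta\rho)^s$. We prove by
induction on $k$ that light pairs with $\rho\le\delta^{-k}\rho_1$ are covered.

Let $(p,\rho)$ be light. Keep only the balls which meet $B(p,L'\rho)$, and let
$\nu$ be the measure with mass $r_i^s$ at $p_i$. Almost every
$a\in\E(\delta\rho)\cap B(p,L\rho)$ lies in some $B_i$, or else, by
induction, $(a,\rho')$ is not light for some $\rho'\in(\rho_1,\delta\rho]$.
In both cases, either $a\in B(p_i,Cr_i)$ for some $i$, or
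$\nu(B(a,C\rho'))>(\delta\rho')^s$ for some $\rho'\le\delta\rho$.

The points of the first kind have measure
$\lesssim\sum r_i^{2n}\le(\delta\rho)^{2n}$. By Vitali's lemma, those of the
second kind have measure
$\lesssim(\delta\rho)^{2n-s}\delta^{-s}\|\nu\|\le\delta^{2n-s}\rho^{2n}$. For
small $\delta$ the total is less than $\eps\delta^{2\alpha}\rho^{2n}$, so
$(p,\rho)$ is covered. Finally, any given pair is light once $\eps'$ is small
enough.
\end{demo}

\noindent{\it Proof of Theorem 2.}
Near $p_0$, cover $K$ by finitely many open balls with $\sum r_i^s<\eps'$.
They cover $\E(\rho_1)$ for small $\rho_1$. Apply Proposition \ref{sub} and
Lemma \ref{end}.\hfill$\Box$

\section{The transversal case}

From now on $\mu$ is locally finite. We show that most small round discs
linking $K$ near a typical transversal point lift. This is where the
hypersurface appears. We first need a boundary uniqueness theorem of the type
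of those of Pinchuk and Sadullaev, for a Lipschitz edge.

\begin{lemme}\label{uniq}
Let $\Gamma\subset\R^d\setminus\{0\}$ be an open cone. Let
$\phi:\R^d\to\R^d$ be $\eps$-Lipschitz, with $\eps$ small in terms of
$\Gamma$, and let $E\subset\R^d$ be compact with $|E|>0$. If $u$ is
plurisubharmonic on
$$\Sigma=\{x+i\phi(x)+iy:\ y\in\Gamma,\ \dist(x,E)<|y|<r_1\}$$
and $u\le\log|y|+C$, then $u=-\infty$ on a set of positive measure.
\end{lemme}
\begin{demo}
Dilating at a density point, we may assume that $\phi(0)=0$, that $r_1$ is
large, and that $E$ fills a large fixed ball up to measure $\eps$. Take a
smooth Jordan domain in the upper half-plane containing $[-2,2]+i(0,2]$. For
$|a|\le1$ and $b$ in a small ball inside $\Gamma$, there is a holomorphic map
$z(\tau)=a+b\tau+k(\tau)$ on this domain with $\Im k=\phi(\Re z)$ on the
boundary and $\Re k(i)=0$. This follows by contraction in $L^2$. Difference
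quotients show that $k'$, $\partial_ak$ and $\partial_bk$ are $O(\eps)$ in the
Hardy space $H^2$.

Fix $b$ and let $s\in[-1/8,1/8]$. Apply the inequality
$$|f(a)-f(a')|\lesssim|a-a'|\,\big({\cal M}\nabla f(a)+{\cal M}\nabla f(a')\big),$$
where $\cal M$ is the maximal operator, to $f(a)=\Re k(s)$. Outside a set of
$(a,s)$ of measure $O(\eps^2)$, the map $a\mapsto\Re z(s)$ shrinks distances
by a factor of at most $2$. Hence $\Re z(s)\in E$ outside a set of measure
$O(\eps)$. By the nontangential maximal theorem, outside another such set,
$|k'|\le\sqrt\eps$ on the triangle $\{2|\Re\tau-s|<\Im\tau<1\}$. When both
properties hold, $z$ maps this triangle into $\Sigma$.

So for at least half of the $a$ there is a compact set of positive length of
such $s$. The union of their triangles is a Lipschitz domain containing
$i/2$, and $u\circ z$ tends to $-\infty$ at the vertices. These have positive
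harmonic measure by the theorem of F. and M. Riesz. Thus
$u(z(i/2))=-\infty$. The map $(a,b)\mapsto z(i/2)$ is bi-Lipschitz, which
proves the lemma.
\end{demo}

\begin{prop}\label{round}
Let $N\subset M$ be a $C^1$ submanifold of codimension two with
$T_pN+H_p=T_pM$ everywhere. For $\mu$-almost every $p\in N$ there are
$e\in H_p$ with $\C e\oplus T_pN=T_pM$, a constant $c>0$, and sets
$E_r\supset K$ with $\HH^{D-1}_\infty(E_r)=o(r^{D-1})$, with the following
property. For small $r$, every small disc attached to $M\setminus E_r$, with
center in $\B(p,cr)$ and with $w$-component $w_0+r\zeta e_w$, lifts to $Y$.
\end{prop}
\begin{demo}
It suffices to find a positive measure set of such points in any compact set
$E\subset K\cap N$ with $\mu(E)>0$.

\smallskip
{\it Step 1: rescaling.}
Let $\nu$ be $\HH^{D-2}$ restricted to $(K\setminus N)\cup(N\setminus E)$.
Choose $p_1\in E$ with $\nu(\B(p_1,r))=o(r^{D-2})$. Take coordinates as in 1.1
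at $p_1$, which can be done with $w$ only translated. In this proof $q$ is the
Levi form at $p_1$. The $q(e_j)$ are still a basis.

A real subspace of codimension two of $\C^m$ has a complementary complex line,
because a nonzero decomposable real $2$-form has a nonzero $(1,1)$ part. Write
$w=(w_1,w')$, where the $w_1$-axis, spanned by $e_0=(1,0)$, is complementary
to $T_{p_1}N\cap H_{p_1}$.

We have $\HH^{D-2}(N\cap B(a,\rho))\lesssim\rho^{2n-2}$. So for each $L$, the
mean of $\nu(B(p,L\rho))$ over $p\in N\cap\B(p_1,\rho)$ is $o(\rho^{2n-2})$.
The map $\Phi_{p,\rho}^{-1}$ multiplies $\HH^{D-2}$ by $O(\rho^{2-2n})$. Hence
there is a sequence of charts in which, on compact sets:
\begin{itemize}
\item $h\to q$ in $C^4$;
\item $N=\{\ell=0\}$ with $\ell=w_1-\varphi(x,w')$, where $\varphi$ tends in
$C^1$ to a real linear function of $w'$;
\item $\HH^{D-2}((K\setminus N)\cup(N\setminus E))\to0$.
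\end{itemize}
In Steps 2 to 5 the constants are chosen first, and the chart is then taken
far enough along this sequence. The measure $\mu$ is computed in the chart.

\smallskip
{\it Step 2: branched discs.}
We need discs centered very close to $M$ whose boundaries can be moved freely
at every scale. We obtain them by deforming branched double covers.

Let $\beta=1-t\in(0,1]$, and put $\eta=|\zeta^2-\beta|$ on the circle. We seek
holomorphic maps $F(\zeta)=f_0(\zeta^2)$ and $F_1(\zeta)=\zeta f_1(\zeta^2)$,
with given $w$-components, such that $F+\eta F_1\in M$ on the circle. Let
$u_0,u_1$ be their $(x,w)$-components. Separating even and odd parts, the
condition becomes
$$\Im F_z=\tfrac12\big(h(u_0+\eta u_1)+h(u_0-\eta u_1)\big),\qquad
\Im F_{1,z}=\tfrac12\int_{-1}^1dh(u_0+s\eta u_1)u_1\,ds .$$
The right-hand sides are $C^3$ and even in $\eta$. They are therefore $C^3$
functions of $(u_0,u_1,\zeta^2-\beta)$. As in 2.1, the system has a unique
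solution in $C^{1,1/2}$ once $\Re f_{0,z}(\beta)$ is prescribed. It is $C^1$
in the data, continuously up to $\beta=1$.

With $\xi=\zeta^2$ we have $(\zeta\eta)^2=(\xi-\beta)(1-\beta\xi)$ on the
circle. So for $t>0$ the curve $\gamma=u_0+\eta u_1$ bounds
$$f_0(\xi)+\sqrt{(\xi-\beta)(1-\beta\xi)}\,f_1(\xi).$$
This is a holomorphic map on the double cover of $\Delta$ branched at $\beta$,
that is, an attached disc with center $f_0(\beta)$.

Let $W^*(\xi)=(1-\xi)e_0+\eps_1\sum e_j(\xi^{4j}-1)$, with $\eps_1>0$ small.
For $a\in M\setminus N$ near $0$, put $\upsilon=\ell(a)/|\ell(a)|$ and
prescribe
$$\Re f_{0,z}(\beta)=x(a),\qquad
F_w=w(a)+\upsilon\big(W(\zeta^2)-W(\beta)\big),\qquad F_{1,w}=\upsilon g.$$
Here $W$ is a polynomial of degree at most $4d+2$ near $W^*$, and $g$ lies in
a very small ball of odd polynomials of degree at most $8d+2$. The center has
the form $a+iy$.

The first equation at $\zeta=1$ shows that $f_0(1)$ has height $O(t^2)$ over
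$M$. Hence $y/t$ and its derivatives in $(W,g)$ extend continuously to $t=0$.
For $h=q$ and $a=g=t=0$, the limit is $\pm x'(0)$ for the Bishop disc through
$0$ with $w$-component $W-W(1)$, whatever $\upsilon$ is. By Lemma \ref{rich}
this is a submersive function of $W$. The implicit function theorem gives
a convex open cone $\Gamma$, a constant $c_0>0$ and a choice $W=W(a,y,g)$ such
that, for all small $a\notin N$ and $y\in\Gamma$, the disc with $t=c_0|y|$ has
center $a+iy$.

To $a+iy$ we thus attach a family of discs with parameter $g$. It satisfies
\begin{equation}\label{lobes}
|\gamma-a|+|\partial_g\gamma|\lesssim\eta,\qquad
|\partial_\theta\gamma|\lesssim1,\qquad
\gamma(\theta)\hbox{ has density }\lesssim\eta^{-D}.
\end{equation}
The first two bounds hold because $f_0(\beta)$ is fixed. For the third, note
that when $h=q$ and $a=g=t=0$ we have $\partial_gf_0=0$, and $\partial_gu_1$
is the odd part of the linearized Bishop disc along $\upsilon W(\zeta^2)$.
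Lemma \ref{rich}, applied at the points $\pm\zeta$, shows that
$\partial_gu_1(\zeta)$ is onto. By continuity, $\partial_g\gamma/\eta$ is
uniformly close to this surjective map.

Moreover $\ell(\gamma)=\upsilon(|\ell(a)|+\beta-\zeta^2)+O(\eps_1\eta)$.
Therefore
\begin{equation}\label{avoid}
|\ell(\gamma)|\gtrsim|\ell(a)|+\eta\qquad\hbox{if }|\ell(a)|>2t.
\end{equation}

{\it Step 3: a section around $N$.}
In this step values are taken in $X$, and $|\ell(a)|>2t$. Apply Lemma
\ref{count} on the arcs where $\eta\asymp2^{-j}$. By (\ref{lobes}) and
(\ref{avoid}), the family of $a+iy$ is decided as soon as
$$I(a,t)=\int_{|\ell(a')|\ge c(t+|a'-a|)}(t+|a'-a|)^{2-D}\,d\mu(a')$$
is less than a constant $\eps_0$. The integral is over a fixed large ball. Let
$O$ be the open set of points whose family is decided with a value other than
$\infty$. By (D), this value is a section $S_0:O\to X$.

Fix a small $t_1$. All points with $t=t_1$ belong to $O$. To see this, choose
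$g$ at random, and deform the disc in two stages. First translate the data
$(x(a),F_w)$ along a small random vector. Then shrink $F_w-f_{0,w}(\beta)$ and
$F_{1,w}$ linearly to $0$. The estimate leading to (\ref{avoid}) shows that
the boundaries avoid $N$. Their points have bounded density, because of $g$ in
the first stage and because of the translation in the second. As
$\mu(K\setminus N)\to0$, Lemma \ref{count} shows that this isotopy to a point
avoids $K$ with probability close to $1$.

For $p\in N$ let $I'(p)$ be defined like $I(p,0)$, with a much smaller $c$.
Fubini's theorem gives $\int_NI'\lesssim\mu(K\setminus N)$. So there is a
compact set $E_1\subset E$ of positive measure, in a ball about $0$ of radius
much smaller than $t_1$, on which $I'$ is as small as we wish. If $p\in E_1$
and $|a-p|\lesssim t$, then $I(a,t)\lesssim I'(p)$.

Let $\pi(z,w)=(z,w')=z'$. Then $\pi(N)$ is a graph $y=\phi(x,w')$, and
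$\partial_x\phi\to0$ along our sequence. We regard $E_1$ as a subset of
$(x,w')$-space. For a cone $\Gamma'\Subset\Gamma$, and with $t=c_0|y|$, put
$$\Sigma=\{(x+i\phi(x,w')+iy,\,w'):\ y\in\Gamma',\
\dist((x,w'),E_1)<|y|,\ t<t_1/2\}.$$
This open set is connected. For $z'\in\Sigma$, the annulus
$\frac52t<|\ell|<\frac72t$ in the line $\pi^{-1}(z')$ lies in $O$. Indeed,
since $dh$ is small near $0$, its points have heights close to $y$. We can
increase their height and $\ell$ proportionally, through decided families,
until $t=t_1$. Then (D) applies.

\smallskip
{\it Step 4: filling the annuli.}
We use Oka's idea that the logarithm of the diameter of a singular set is
plurisubharmonic. On $\Sigma\times\C$ consider the holomorphic map
$$\beta_0(z',\xi)=\int_{|\ell|=3t}S_0(z',w_1)e^{\xi w_1}\,dw_1.$$
If $\beta_0\equiv0$, then $S_0$ extends to the full discs $|\ell|<\frac72t$.

Otherwise let $\Theta(z',\xi)$ be the upper regularization of
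$\limsup_{s\to\infty}s^{-1}\log\|\beta_0(z',s\xi)\|$. It is plurisubharmonic.
By P\'olya's theorem on the indicator \cite{Le}, $\Theta(z',\cdot)$ is the
support function of a nonempty compact convex subset of $\{|\ell|\le3t\}$,
outside which $S_0(z',\cdot)$ extends holomorphically. Let $\delta(z')$ be the
diameter of this set. The function
$$|\xi|\delta(z')=\max_{|\lambda|=1}
\big(\Theta(z',\lambda\xi)+\Theta(z',-\lambda\xi)\big)$$
is plurisubharmonic in $(z',\xi)$. Hence so is $\log\delta$. Since
$\delta\le6t$, Lemma \ref{uniq} on the slices $w'={\rm const}$ gives
$\delta\equiv0$.

Thus $\Theta=\Re(\xi\psi(z'))$. Both $\Theta$ and $-\Theta$ are
plurisubharmonic, so $\psi$ is holomorphic. By Hartogs' lemma, the Laurent
series of $S_0$ in $w_1-\psi(z')$ extends $S_0$ to the full discs minus the
graph of $\psi$. By Lemma \ref{hat}, $S_0$ extends to the full discs as a
section of $\hat X$.

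In case (a) this second alternative cannot occur. Let $p$ be a density point
of $E_1$, and $H'$ the complex tangent space of $\pi(N)$ at $\pi(p)$. For each
$\Lambda$, and all small $y$ on the axis of $\Gamma'$, the set $\Sigma$
contains the ball of radius $\Lambda|y|$ in $\pi(p)+iy+H'$. On this ball
$|\psi-\varphi|\le C|y|$, with $C$ independent of $\Lambda$. Letting $y\to0$
and then $\Lambda\to\infty$ shows that $d\varphi(p)$ is complex linear on
$H'$. So almost every point of $E_1$ would be of complex type. In all cases,
therefore, $S_0$ extends to the full discs as a section of $Y$.

\smallskip
{\it Step 5: round discs.}
Let $p\in E_1$ satisfy $\mu(\B(p,r)\setminus N)=o(r^{D-2})$, and let
$e\in H_p$ have $w$-component $e_0$. Let $\nu_r$ be the restriction of $\mu$
to $\B(p,Cr)\setminus N$, with $C$ large. Put
$$E_r=K\cup\Big\{a:\ \int|a'-a|^{2-D}d\nu_r(a')\ge\eps_0/2\Big\}.$$
Each point of the second set is the center of a ball $\B(a,s)$ with
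$\nu_r(\B(a,s))\gtrsim s^{D-1}/r$. By Vitali's lemma,
$\HH^{D-1}_\infty(E_r)\lesssim r\|\nu_r\|=o(r^{D-1})$.

Let $A$ be a disc as in the statement. On its boundary $|\ell|/r$ is close to
$1$. Consider the translates $A+iy$, with $y$ on the axis of $\Gamma'$ and
$0<t=c_0|y|\le r/3$. The last one lies in the union of the filled discs, with
boundary in the annuli, so it lifts by $S_0$. For each boundary point $a$ of
$A$ we have $I(a,t)\le\eps_0/2+O(I'(p))<\eps_0$ for all these $t$. By (D) all
the translated boundaries lie in $O$.

For very small $t$ we have $S_0=\sigma$ on them. Indeed the path
$\beta\le\xi\le1$ joins the center of a branched disc to its boundary within
$O(t)$ of $a$, hence inside $\Omega$. The continuity principle now shows that
$A$ lifts.
\end{demo}

\section{The general case}

The disc attached to $G$ with $x_0=0$ and $w=\sum e_j\zeta^{4j}$ has center
$iv$. Apply Lemma \ref{rich} and the implicit function theorem in the chart
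$\Phi_{p,\rho}$. For each $z_*$ in a fixed ball about $iv$, the nearby discs
with center $z_*$ form a family $A_t$, where $t$ lies in a fixed small ball
$P\subset\R^k$. The map sending $t$ to $\gamma_t(\theta)$ and to the difference
quotient of Lemma \ref{rich} is uniformly $C^1$-close to a surjective affine
map. We call this the family of $(p,\rho,z_*)$. We take $\kappa$ so small that
it is defined for $(a,\rho,z_*)$ whenever $a\in U(p,\rho)$ and
$z_*\in Q(p,\rho)$.

For $E\subset M$ let $P(E)$ be the set of $t$ such that $\gamma_t$ meets $E$.
The evaluation $(t,\theta)\mapsto\gamma_t(\theta)$ is a submersion. So, with
measures computed in the chart,
\begin{equation}\label{wall}
\HH^{k-1}(P(E))\lesssim\HH^{D-2}(E).
\end{equation}
Let $P'\subset P\setminus P(K)$ be the set of parameters with a given value.
It is open and its boundary in $P$ lies in $P(K)$, so it has finite perimeter.
We use De Giorgi's theorem \cite{F}: the reduced boundary $\partial^*P'$ is
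rectifiable, its $\HH^{k-1}$ measure is the perimeter, and at each of its
points $P'$ blows up to a half-space.

\begin{prop}\label{cross}
Up to an $\HH^{k-1}$-null set, $\partial^*P'\subset P(K_c)$.
\end{prop}
\begin{demo}
Locally on $P\times S^1$ take $C^1$ coordinates $(a,\xi)$ with
$a=\gamma_t(\theta)$. On $\{a\in K\}$, the measure $\HH^{k-1}$ is absolutely
continuous with respect to $\mu\otimes d\xi$. So it suffices to show that the
pairs with $t\in\partial^*P'$ and $a\in K_u\cup K_t$ form a
$\mu\otimes d\xi$-null set. Put $b=\gamma_t'(\theta)$. For fixed $a$ and
$\theta$, $b$ is a submersive function of $t$.

\smallskip
{\it Step 1: unrectifiable points.}
Suppose that a set $J$ of positive measure of pairs with $a\in K_u$ lies in
$\Sigma\times S^1$, where $\Sigma\subset P$ is a $C^1$ hypersurface. Let
$F(a,\xi)=0$ be an equation of $\Sigma\times S^1$. At almost every point of
$J$ we have $\partial_\xi F=0$, by Lebesgue's density theorem. There
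$\partial_aF\ne0$, and $\partial_aF\cdot b=0$ because $\Sigma\times S^1$ is
invariant under rotation of $\theta$.

For given $a$, the vector $b$ lies in a given hyperplane only for a null set
of $\xi$. By Fubini's theorem there are $\xi,\xi'$ such that, for a set of
$a\in K_u$ of positive measure, $F(\cdot,\xi)$ and $F(\cdot,\xi')$ vanish at
$a$ with independent differentials. This set is rectifiable, a contradiction.

\smallskip
{\it Step 2: a typical transversal point.}
Suppose that the pairs with $t\in\partial^*P'$ and $a\in K_t$ have positive
measure. Then we can choose $N$ and $a\in N$ as in Proposition \ref{round},
and an angle, say $\theta=0$, such that $\partial^*P'$ has positive measure in
the manifold $P_a=\{t:\gamma_t(0)=a\}$. We may also assume that
$\mu'=\mu|_{K\setminus N}$ satisfies $\mu'(\B(a,r))=o(r^{D-2})$.

For almost every $t\in P_a$ we have $b\notin T_aN$. Also $\gamma_t$ meets $K$
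only at $\theta=0$, because $\HH^{D-1}(K)=0$. Put
$$m_t(r)=r^{1-D}\int_{-\pi}^\pi\mu'(\B(\gamma_t(\theta),r))\,d\theta.$$
On $P_a$, the point $\gamma_t(\theta)$ has density $\lesssim|\theta|^{-D}$ and
lies within $O(|\theta|)$ of $a$. So the mean of $m_t(r)$ is
$$\lesssim\int\frac r{(r+|\theta|)^2}\,
\frac{\mu'(\B(a,C(r+|\theta|)))}{(r+|\theta|)^{D-2}}\,d\theta ,$$
which tends to $0$ with $r$. By Fatou's lemma we can fix
$t_0\in P_a\cap\partial^*P'$ with the two properties above and with
$\liminf_{r\to0}m_{t_0}(r)=0$.

Pass to the chart $\Phi_{a,\rho}$, so that $a=0$ and $dh(0)=0$. Let $e$ be
given by Proposition \ref{round}. Let $\ell:\R^D\to\C$ be the real linear map
with kernel $T_aN$ and $\ell(\lambda e)=\lambda$ for $\lambda\in\C$. Replacing
$e$ by a complex multiple, we get $\ell(b)=1$. Choose $\dot t$ with
$\partial_t\gamma_{t_0}(0)\dot t=ie$. For a small fixed $c$ and
$\lambda\in[0,1]$ put
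$$P_\lambda=\B\big(t_0+(2\lambda-1)r\dot t,\,cr\big).$$
We shall show that, along a sequence $r\to0$, one and the same value is taken
on a fraction $1-o(1)$ of both $P_0$ and $P_1$. These balls are symmetric
about $t_0$, so this contradicts the convergence of $P'$ to a half-space.

\smallskip
{\it Step 3: adding a small round disc.}
We deform the discs of $P_0$, without crossing $N$, into the union of a disc
of $P_1$ and of a round disc linking $N$. For $t\in P_\lambda$ and
$0<\delta\le r$, add
$$\psi=-2i\lambda r\,\frac\delta{1-\zeta+\delta}\,e$$
to the $w$-component of $A_t$. The change $u$ of $x$ must solve
$$u=-T\big(h(\gamma_t+(u,\psi))-h(\gamma_t)\big).$$
We use the norm
$\|u\|_\delta=\delta^{-1/2}\sum_{j\le2}\|(|\theta|+\delta)^ju^{(j)}\|_{L^2}$.
Sobolev's inequality on dyadic arcs gives
\begin{equation}\label{sob}
|u|+(|\theta|+\delta)|u'|\lesssim
\|u\|_\delta\Big(\frac\delta{|\theta|+\delta}\Big)^{1/2}.
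\end{equation}
So, uniformly in $\delta$, this is an algebra norm and $C^2$ functions are
multipliers. The operator $T$ is uniformly bounded, because it commutes with
derivatives and, up to a smoothing operator of finite rank, with
$(1-\zeta)^j$. The equation is therefore a contraction.

We have $\|\psi\|_\delta\lesssim r$. Since $dh(\gamma_t)=O(r+|\theta|)$, we
also have $\|dh(\gamma_t)\psi\|_\delta\lesssim r(r+\sqrt\delta)$. Hence
$\|u\|_\delta\lesssim r^{3/2}$. Differentiating the equation shows that the
derivatives of $u$ in $t$ and $z_*$ have norm $O(r)$. The center has moved by
$O(r\sqrt\delta)$, in $C^1$ as a function of $(t,z_*)$. By the implicit
function theorem we bring it back to $z_*$, by moving the center of $A_t$ by
the same order.

We obtain discs $A_{t,\lambda,\delta}$ with center $z_*$, equal to $A_t$ when
$\lambda=0$. Their boundaries are $\gamma=\gamma_t+(0,\psi)+O(r^{3/2})$, and
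$\partial_t\gamma=\partial_t\gamma_t+O(r)$. For small $\theta$,
$$\ell(\gamma(\theta))=\theta-ir+2\lambda r\,
\frac{\theta\delta+i\theta^2}{\theta^2+\delta^2}+O(cr)+o(r+|\theta|).$$
Let $(\lambda,\delta)$ move from $(0,r)$ to $(1,r)$, and then towards $(1,0)$.
The real part of the main term has modulus at least $|\theta|$. If $\delta=r$
and $|\theta|\le r/2$, its imaginary part is less than $-r/2$. If $\lambda=1$,
it equals $\theta+ir(\theta-i\delta)/(\theta+i\delta)$, of modulus at least
$r$. So along this path the boundaries avoid $N$ for small $\theta$. For the
other $\theta$ they avoid $K$, by compactness.

It remains to avoid $K\setminus N$. Fix $(\lambda,\delta)$ and apply Lemma
\ref{count} on arcs of length $r$. This is allowed, since by (\ref{sob})
$|\gamma'|\lesssim1+r\sqrt\delta(|\theta|+\delta)^{-3/2}$. The isotopy between
two random parameters of $P_\lambda$ meets $K$ with probability
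$\lesssim m_{t_0}(Cr)$. Along a sequence $r\to0$ this is $o(1)$, uniformly in
$(\lambda,\delta)$. So each of these families takes one value with probability
$1-o(1)$. By (D) this value is constant along the path. It is the value of
$P_0$.

\smallskip
{\it Step 4: the limit $\delta\to0$.}
Fix $r$ and $t\in P_1\setminus P(K)$, and let $\delta\to0$. By (\ref{sob}) and
the maximum principle, $A_{t,1,\delta}-A_t\to0$ uniformly on
$\{|1-\zeta|\ge\sqrt\delta\}$. Compose $A_{t,1,\delta}-A_t$ with the
automorphisms of $\Delta$ which magnify by $1/\delta$ at the point $1$. By
(\ref{sob}) the boundary values are equicontinuous. By uniqueness in Bishop's
equation, on $\{|1-\zeta|\le\sqrt\delta\}$ our disc is therefore uniformly
close to a reparametrization of the attached disc $A^\circ_t$ defined by
$$A_t^\circ(1)=A_t(1),\qquad w=w(A_t(1))+ir(\zeta-1)e.$$
The arc separating the two parts is mapped close to $A_t(1)\in\Omega$.

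The center of $A_t^\circ$ is within $O(cr)$ of $a$. By Lemma \ref{count}, its
boundary avoids the exceptional set of Proposition \ref{round} with
probability $1-o(1)$, and then $A^\circ_t$ lifts. For such $t$ and small
$\delta$, the second part of $A_{t,1,\delta}$ lifts, by $\sigma$ on the
separating arc. The boundary of the first part stays in a compact subset of
$\Omega$. By the continuity principle, $A_{t,1,\delta}$ then has the same
value as $A_t$ for small $\delta$. Hence the value of $P_0$ is taken on a
fraction $1-o(1)$ of $P_1$. This is the required contradiction.
\end{demo}

\begin{corol}\label{small}
There are $L,\eps>0$, independent of $K$, such that $(p,\rho)$ is covered
whenever $\mu(B(p,L\rho))\le\eps\rho^{2n-3}$.
\end{corol}
\begin{demo}
At a characteristic point $a$, the plane $T_aK$ contains a subspace of $H_a$
of dimension $2m-1$. For $a\in B(p,L\rho)$, the linear part of
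$\Phi_{p,\rho}^{-1}$ has norm $O(\rho^{-1})$ on $H_a$ and $O(\rho^{-2})$ in
general. Its Jacobian on $K_c$ is thus
$O(\rho^{-(2m-1)-2(d-1)})=O(\rho^{3-2n})$.

By (\ref{wall}) and Proposition \ref{cross}, the perimeters of the sets $P'$
add up to $O(\rho^{3-2n}\mu(B(p,L_0\rho)))$, for a fixed $L_0$. If none of
them fills more than half of $P$, the relative isoperimetric inequality bounds
this sum from below. So there is $\eps_0$ such that the families of
$(p,\rho,z_*)$ are decided when $\mu(B(p,L_0\rho))\le\eps_0\rho^{2n-3}$.

Take $L\gg L_0$ and $\eps\ll\eps_0$. Then $(a,\rho,z_*)$ is decided for all
$a\in U(p,\rho)$ and $z_*\in Q(p,\rho)$. By Vitali's lemma, more than nine
tenths of the $a\in U(p,\rho)$ lie outside $K$ and have
$(a,\rho',a+i\rho'^2v)$ decided for all $\rho'\le\rho$. For small $\rho'$
these discs lie in $\Omega$. So by (D) their values lift the ray from $a$.
Now move the base point from $a$ to $p$, keeping the center fixed, and then
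move the center in $Q(p,\rho)$. By (D), the values of the families
$(p,\rho,z_*)$ form a section over $Q(p,\rho)$ which agrees with all these
rays.
\end{demo}

\noindent{\it Proof of the main theorem.}
By Corollary \ref{small} and Vitali's lemma, near $p_0$ the set
$\E(\rho_1)\setminus K$ is covered by balls with $r_i\lesssim\rho_1$ and with
$\sum r_i^{2n-3}$ bounded independently of $\rho_1$. Hence
$\sum r_i^{2n-5/2}\to0$ as $\rho_1\to0$. Since $|K|=0$, Proposition \ref{sub}
applies with $s=2n-5/2$. Lemma \ref{end} gives a section $S:\W\to Y$. This
proves the first assertion, and case (a).

Assume (b), and let $Y=\hat X$. We show that $Z=S^{-1}(\hat Z)$ misses a
smaller wedge which is independent of $K$. It suffices to do this uniformly
for the deformed manifolds. Let $z_*\in Z\cap Q'(p,\rho)$, with $(p,\rho)$
close to $(p_0,0)$. Choose a disc $A$ of the family of $(p,\rho,z_*)$ whose
boundary avoids $K$.

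For a large fixed $\Lambda$, the disc $A+i\Lambda\rho^2v$ lies in $\W$. The
boundaries and the centers of the discs $A+itv$, $0\le t\le\Lambda\rho^2$, lie
in the contractible set $\W^*=\W\cup(\omega\setminus K)$, on which $S$ is
continuous. By the continuity principle all these discs lift, and
$\tilde A(0)=S(z_*)\in\hat Z$. Moreover $\tilde A$ is homotopic, with fixed
boundary, to a disc in $S(\W^*)$.

By Alexander duality,
$H_1(\omega\setminus K;\mathbb Z)\cong\check H^{D-2}_c(K\cap\omega;\mathbb Z)=0$.
So $\partial A$ bounds a chain $\Xi$ in $\omega\setminus K$. The cycle
$\tilde A-\sigma(\Xi)$ is homologous to a cycle in $S(\W^*)$, hence to zero.
Its intersection number with $\hat Z$ therefore vanishes. But $\sigma(\Xi)$
does not meet $\hat Z$, whereas the holomorphic disc $\tilde A$ does, so this
number is positive. This contradiction proves case (b).\hfill$\Box$

\end{document}
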